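\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Baut}{B\mathrm{aut}_1}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{The rank two realization problem\\ for classifying spaces of fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{General background}

Fibrations with fibre $X$ over simply connected bases are classified by $\Baut X$, the classifying space of the monoid of self-maps of $X$ homotopic to the identity. Schlessinger asked which rational homotopy types arise in this way \cite[p.~519]{FHT01}. Following Lupton and Smith \cite{LS16}, much of the work on this question assumes that $X$ is simply connected, rational and $\pi$-finite, i.e.\ that its rank $\dim\pi_*(X)$ is finite. We do the same, and call a space \emph{realizable} if it is $\Baut X$ for such an $X$.\medskip

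Rank one is understood: $K(\Q,n)$ is realizable for $n\ge3$, and Yamaguchi \cite{Yam05} found the elliptic fibres that occur. Rank two has remained open. A space of rank two is either a product of two Eilenberg--Mac Lane spaces, or has a truncated polynomial algebra as its cohomology, like $S^{2n}$, $\mathbb{C}P^n$ and $\mathbb{H}P^n$. Lupton and Smith \cite{LS16} realized two infinite families of products, and excluded $K(\Q,3)\times K(\Q,4)$, $\mathbb{C}P^2$ and $S^4$. They pointed out how hard it seems to predict, from the two degrees, whether a product is realizable. In \cite{LS20} they excluded $\mathbb{C}P^n$ for $n\le4$; see also \cite{HZ18}, \cite{LS22}. Recently Bai, Liu and Zha excluded all even spheres and all products $K(\Q^s,n)\times K(\Q^t,n+1)$ \cite{BLZ26a}, and classified the realizable products $K(\Q,n)\times K(\Q,n+2)$ \cite{BLZ26b}.\medskip

In this paper we solve the rank two problem in all degrees. The method uses two standard ideas, also presented in Khudaverdyan's thesis \cite{Khu13}. The first, developed there with Poncin and Qiu on the basis of \cite{Get09}, is that infinity morphisms are Maurer--Cartan elements of a convolution algebra, whose nerve records their higher homotopies. The second is the acyclicity of the twisted tensor product attached to a Koszul morphism, see also \cite{LV12}. Applied to the identity of $X$, these two facts allow us to reconstruct the homotopy Lie algebra of the \emph{unknown} fibre, as a module over itself, from the homotopy groups of the \emph{given} classifying space.

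\subsection{Structure and main results}

Section~\ref{S2} fixes notation and recalls how the convolution algebra computes $\pi_*(\Baut X)$.\medskip

In Section~\ref{S3} we observe that these groups are dual to the generators, in nonpositive degrees, of the minimal resolution of the coadjoint module of $X$. This is an instance of standard Koszul duality. Its consequence is that a small classifying space makes the enveloping algebra of $\pi_*(\Omega X)$ not much larger than $\pi_*(\Omega X)$ itself. We deduce, in arbitrary rank, that $\Baut X$ bounds the homotopy groups of $X$ in all degrees but one (Theorem~\ref{Bound}).\medskip

Section~\ref{S4} contains the classification (Theorem~\ref{Main}). Every realizable space of rank two is a product, and the realizable products are given by an explicit list of congruences and inequalities. In particular, no $\mathbb{C}P^n$ and no $\mathbb{H}P^n$ is realizable. For odd $3\le a<b$, the product $S^a\times S^b$ is realizable exactly when $a\equiv3\pmod4$ and $b\ge2a-1$.\medskip

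Section~\ref{S5} gives seven families of fibres, each with at most six generators, which realize the whole list. Section~\ref{S6} states the limits of these results. Two counting arguments are deferred to the Appendix.

\section{Convolution algebras and self-equivalences}\label{S2}

\subsection{Notation and conventions}

The ground field is $\Q$. Gradings are homological, except on Sullivan algebras, and $M^\vee$ is the graded dual of $M$. Spaces are simply connected, rational and of finite type.\medskip

Let $X$ be $\pi$-finite and not contractible. Let $m$ be the highest degree with $\pi_m(X)\ne0$, and put $t=m-1$. We choose a finite-dimensional differential graded Lie model $\n$ of $X$, concentrated in degrees $1,\dots,t$. It is obtained from a Quillen model of finite type by dividing out the elements of degree $>t$ and the boundaries of degree $t$. Set
$$\pi=H(\n),\qquad U=U(\pi)=H(U(\n)),\qquad d_j=\dim\pi_j,\qquad \omega_j=\dim U_j .$$
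Thus $\pi_j=\pi_{j+1}(X)$. For these facts see \cite{Qui69}, \cite[Part IV]{FHT01}.

\begin{defi}
The members of a homogeneous basis of a positively graded vector space are called \emph{letters}. A \emph{monomial} is a monomial in the free graded commutative algebra on the letters, so that an odd letter occurs in it at most once. It is \emph{composite} if it has at least two factors \emph{and} its degree is less than $t$.
\end{defi}

We use the Poincar\'e--Birkhoff--Witt theorem in the following form. The ordered monomials in the letters of $\pi$ are a basis of $U$. If $\mathfrak a\subset\pi$ is a Lie subalgebra, then $U$ is a free right $U(\mathfrak a)$-module, the monomials in the letters of a complement of $\mathfrak a$ are a basis of $U/U\mathfrak a$, and $\pi\cap U\mathfrak a=\mathfrak a$. Here $U\mathfrak a$ is the left ideal generated by $\mathfrak a$.

\subsection{Homotopy groups of the classifying space}

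Let $C$ be the Chevalley--Eilenberg coalgebra of $\n$. The Maurer--Cartan elements of the convolution Lie algebra $\Hom(C,\n)$ are the infinity morphisms from $\n$ to itself. The identity corresponds to the universal twisting morphism $\tau:C\to\n$. We write $\Hom^\tau(C,\n)$ for the convolution algebra with its differential twisted by $\tau$.

The nerve of $\Hom(C,\n)$ is a model of $\mathrm{Map}(X,X)$. By Berglund's computation of the homotopy groups of this nerve \cite[Theorem 1.5]{Ber15}, we have
\begin{equation}\label{Conv}
\pi_{j+2}(\Baut X)\cong\pi_{j+1}(\mathrm{Map}(X,X),\mathrm{id})\cong H_j\big(\Hom^\tau(C,\n)\big),\qquad j\ge0 .
\end{equation}

We also need Sullivan's description \cite[\S11]{Sul77}, \cite[Chapter VI]{Tan83}. Let $(\Lambda V,d)$ be the minimal model of $X$. Let $\Der^+(\Lambda V)$ consist of the derivations that lower degrees by at least $2$, and of the cycles that lower degrees by $1$. Then $\Der^+(\Lambda V)$ is a Lie model of $\Baut X$. For a generator $v$, we denote by $f\partial_v$ the derivation that sends $v$ to $f$ and the other generators to $0$.

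\section{Minimal resolution of the coadjoint module}\label{S3}

\subsection{Generators and homotopy groups}

The coadjoint module $\n^\vee$ lives in degrees $-t,\dots,-1$, and its homology is the $U$-module $\pi^\vee$.

\begin{prop}\label{Cells}
There is a quasi-isomorphism of differential graded $U(\n)$-modules
$$F=(U(\n)\otimes W,\partial)\longrightarrow\n^\vee,\qquad \partial W\subset U(\n)_{>0}\otimes W,$$
where $W$ is concentrated in degrees $\ge-t$, $W_{-t}=\pi_t^\vee$, and
$$W_{-j}\cong\pi_{j+2}(\Baut X)^\vee\qquad(j\ge0).$$
The submodule $P=U(\n)\otimes W_{\le0}$ satisfies $H_i(P)\cong(\pi^\vee)_i$ for all $i\le-1$.
\end{prop}

\begin{proof}
The algebra $U(\n)$ is nonnegatively graded and equals $\Q$ in degree $0$, and $\n^\vee$ is bounded below. Hence $\n^\vee$ has a minimal semifree resolution $F$, constructed by adjoining generators in increasing degree. Its space of generators is $W=\Tor^{U(\n)}(\Q,\n^\vee)$, and the lowest generators form the lowest homology group $\pi_t^\vee$.

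The twisted tensor product $U(\n)\otimes_\tau C$ is acyclic \cite[Appendix B]{Qui69}. Therefore $U(\n)\otimes_\tau C\otimes_\tau\n^\vee$ is a second semifree resolution of $\n^\vee$, and $W\cong H(C\otimes_\tau\n^\vee)$. The dual of the complex $C\otimes_\tau\n^\vee$ is $\Hom^\tau(C,\n)$, so that (\ref{Conv}) applies. The last claim holds because $F/P$ is concentrated in degrees $\ge1$.
\end{proof}

In particular, the highest nonzero homotopy group of $\Baut X$ is $\pi_{m+1}(\Baut X)\cong\pi_m(X)$, as in \cite{LS16}.

\subsection{Bounds for the fibre}

\begin{thm}\label{Bound}
Let $Y$ be a noncontractible $\pi$-finite space of rank $r$, whose highest homotopy group is in degree $m+1$. There is a number $B$, depending only on $m$ and $r$, such that every $\pi$-finite $X$ with $\Baut X\simeq Y$ satisfies
$$\dim\pi_i(X)\le B\qquad\text{for all } i\ne(m+1)/2 .$$
\end{thm}

\begin{proof}
We must bound $d_j$ for $j\ne t/2$. The module $P$ has $r$ generators, of degrees $\ge-t$. Filtering it by their degrees gives
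\begin{equation}\label{Upper}
d_{t-j}\le r\max_{i\le j}\omega_i\qquad(0\le j<t).
\end{equation}
It therefore suffices to bound the $d_j$ with $j<t/2$.

Let $\bar\n$ be the truncation of $\n$ with homology $\bar\pi=\pi/\pi_{\ge t/2}$. Put $\bar U=U(\bar\pi)$, $\bar\omega_j=\dim\bar U_j$, and $\bar P=U(\bar\n)\otimes_{U(\n)}P$. By minimality, $\partial$ vanishes on $W_{\le1-t}$. Let $\bar P_0\subset\bar P$ be the submodule generated by this space, and let $0\ne\ell\in W_{-t}$. Then $\bar U_j\ell$ embeds in $H_{j-t}(\bar P_0)$.

The kernel of $H_{j-t}(\bar P_0)\to H_{j-t}(\bar P)$ is a quotient of $H_{j-t+1}(\bar P/\bar P_0)$. The generators of $\bar P/\bar P_0$ have degrees $\ge2-t$, so this kernel has dimension at most $r\max_{i<j}\bar\omega_i$. Moreover, the image of $\bar U_j\ell$ in $H(\bar P)$ is a quotient of the image of $U_j\ell$ in $H(P)$. Hence
\begin{equation}\label{Lower}
d_{t-j}\ge\bar\omega_j-r\max_{i<j}\bar\omega_i\qquad(0<j<t).
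\end{equation}

We may assume $\bar\pi\ne0$. Let $L=\max_{i<t/2}d_i^{1/i}$, attained at $i=k$. If $d_k<t$, then $L<t$. Otherwise, let $j=qk$ be the largest multiple of $k$ less than $t$. Then $j>t/2$ and
$$\bar\omega_j\ge\binom{d_k}{q}\ge t^{-t}L^j,\qquad \bar\omega_i\le2^iL^i,\qquad d_{t-j}\le L^{t-j}\le L^{j-1}.$$
Now (\ref{Lower}) gives $L\le t^t(1+2^tr)$.
\end{proof}

\begin{rem}
The exceptional degree cannot be removed. Let $V$ consist of $y$, in odd degree $m$, and of generators in degree $(m+1)/2$, and let $dy$ be a nondegenerate quadratic expression in the latter. Then $\Baut X\simeq K(\Q,m+1)$, whatever their number.
\end{rem}

\subsection{Resolutions with two generators}\label{Two}

Suppose that $\Baut X$ has rank two, with homotopy groups in degrees $p+1<m+1$. We put
$$g=m-p,\qquad s=p-1,\qquad e=g-1,\qquad\text{so that}\qquad t=s+e+1,\quad p=t-e .$$
Then $W_{\le0}$ has a basis $\ell,b$ with $|\ell|=-t$ and $|b|=-s$. We have $\partial b=\tilde a\,\ell$ for a cycle $\tilde a\in U(\n)_e$. We call its class $a\in U_e$ the \emph{relation}. By minimality, $a=0$ if $e=0$. Define
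$$N=\{u\in U:ua=0\},\qquad \kk=\pi_{<t}\cap Ua,\qquad \p=\pi_{<t}/\kk,$$
$$n_j=\dim N_j,\qquad\kappa_j=\dim\kk_j,\qquad\eta_j=\dim U_j/(\pi_j+(Ua)_j).$$

\begin{prop}\label{Seq}
For $0\le j<t$ there is an exact sequence
\begin{equation}\label{Exact}
0\longrightarrow(U/Ua)_j\xrightarrow{\;u\mapsto u\ell\;}(\pi_{t-j})^\vee\longrightarrow N_{j-e-1}\longrightarrow0 .
\end{equation}
The form $(x,x')\mapsto\ell([x,x'])$ induces a nondegenerate pairing $\p_j\times\p_{t-j}\to\Q$, and
\begin{equation}\label{Balance}
\kappa_{t-j}=\eta_j+n_{j-e-1}\qquad(0<j<t).
\end{equation}
Finally, $a\ne0$, and hence $e\ge1$.
\end{prop}

\begin{proof}
The long exact sequence of $U(\n)\ell\subset P$ has the connecting map $ub\mapsto\pm ua\ell$. Together with Proposition~\ref{Cells}, this gives (\ref{Exact}). It follows that $x\in\pi_{<t}$ lies in $Ua$ if and only if $x\ell=0$. So $\kk$ is the radical of the form, and $\dim\p_j=\dim\p_{t-j}$. Now take dimensions in (\ref{Exact}), using $\dim(U/Ua)_j=\dim\p_j+\eta_j$ and $d_{t-j}=\dim\p_{t-j}+\kappa_{t-j}$. The result is (\ref{Balance}).

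Suppose that $a=0$. Then $\kk=0$ and $n_0=1$. If $s\ge1$, this contradicts (\ref{Balance}) for $j=e+1$. If $s=0$, we can add a multiple of $\ell$ to $b$ so as to obtain a cycle of degree $0$. By minimality it is not a boundary, although $H_0(F)=0$.
\end{proof}

\begin{rem}\label{Parity}
The form is graded antisymmetric. So if $t/2$ is an even integer, then $\dim\p_{t/2}$ is even.
\end{rem}

The following converse will be used to check the examples.

\begin{prop}\label{Converse}
Let $\n=\pi$ have zero differential, with $(\pi_t)^\vee=\Q\ell$. Let $0\ne a\in U_e$, where $1\le e<t$, and put $s=t-e-1$. Assume that
\begin{enumerate}[(i)]
\item $a\ell=0$ and $U\ell=\pi^\vee$;
\item $\sum_{j<t}\dim(U/Ua)_j=\dim\pi$;
\item right multiplication by $a$ is injective on $U_{<s}$.
\end{enumerate}
Then $\Baut X$ has rank two, with homotopy groups in degrees $s+2$ and $t+2$.
\end{prop}

\begin{proof}
Let $P$ be free on $\ell$ and $b$, with $\partial b=a\ell$. Map it to $\pi^\vee$ by $\ell\mapsto\ell$, $b\mapsto0$. The assumptions imply that this is an isomorphism on $H_i$ for $i\le-1$. As $\pi^\vee$ vanishes in degrees $\ge0$, we can complete $P$ to a semifree resolution by adjoining generators of degrees $\ge1$. Those of degree $1$ are attached along cycles of degree $0$ in $P$. Since $a\neq0$, these cycles lie in $U_{>0}P$. Hence $\ell$ and $b$ form a basis of $\Tor^U_{\le0}(\Q,\pi^\vee)$, and Proposition~\ref{Cells} applies.
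\end{proof}

\section{Classifying spaces of rank two}\label{S4}

\subsection{Classification}

If the homotopy of $Y$ is concentrated in one degree $n$, the answer is immediate. The space $K(\Q^r,n)=\Baut K(\Q^r,n-1)$ is realizable for $n\ge3$, and it is not for $n=2$, because $m\ge2$. All other spaces of rank two are covered by our main theorem.

\begin{thm}\label{Main}
Let $Y$ have rank two, with nonzero homotopy groups in degrees $p+1$ and $p+g+1$, where $p,g\ge1$. Then $Y$ is realizable if and only if
$$Y\simeq K(\Q,p+1)\times K(\Q,p+g+1)$$
and one of the following conditions holds, all congruences being modulo $4$:
\begin{enumerate}[(1)]
\item $g\equiv1$ and $g\ge5$;
\item $g\equiv3$, and
\begin{enumerate}[(a)]
\item $p\le(g+1)/2$, or
\item $p$ is odd and $p<g$, or
\item $p\equiv2$, or
\item $p\equiv0$ and $p>g$;
\end{enumerate}
\item $g$ is even, and
\begin{enumerate}[(a)]
\item $p\equiv2$ and $p\le g$, or
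\item $p=2g-1$, or
\item $p\equiv g-1$ and $p\ge5g-5$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{cor}
No space with cohomology $\Q[x]/(x^h)$, where $|x|$ is even and $h\ge2$, is realizable. The rationalization of a simply connected finite complex of rank one or two is realizable if and only if it is that of an odd sphere $S^a$, of $S^a\times S^a$ with $a$ odd, or of $S^a\times S^b$ with $a\equiv3\pmod4$ and $b\ge2a-1$ odd.
\end{cor}

\begin{proof}
The spaces in the first sentence have rank two and are not products of Eilenberg--Mac Lane spaces. The other finite complexes in question are rationally odd spheres or products of two odd spheres. For $S^a\times S^b$ with $a<b$, both $p=a-1$ and $g=b-a$ are even, so only (3a) can apply.
\end{proof}

Four lemmas will show that the conditions of Theorem~\ref{Main} are necessary. Their sufficiency is proved in Section~\ref{S5}. We keep the notation of Subsection~\ref{Two}.

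\subsection{Composite monomials}

\begin{lem}\label{Few}
Let $c$ be the lowest degree in $\p$.
\begin{enumerate}[(a)]
\item Suppose that $\p$ has exactly one composite monomial, of degree $f$. Then $2c<t$, and we are in one of the following cases:
\begin{enumerate}[(i)]
\item $c$ is even, the letters have degrees $c,t-c$, and $f=2c$, $t\le3c$;
\item $c$ is odd, the letters have degrees $c,c,t-c,t-c$, and $f=2c$;
\item $c$ and $t/2$ are odd, the letters have degrees $c,t/2,t-c$, and $f=c+t/2$.
\end{enumerate}
\item Suppose that $e$ is odd and that $\p$ has exactly two composite monomials, of degrees $t-2e$ and $t-e$. Then $t=2c+2e$, where $c$ is even and $c\ge2e$.
\end{enumerate}
\end{lem}

\begin{proof}
A composite monomial exists only if $2c<t$. By the pairing, all letters have degrees between $c$ and $t-c$. Let $k$ letters have degree $c$, and let $h$ letters have degree strictly between $c$ and $t-c$. Multiplying the former with one another and with the latter yields $\binom{k+1}{2}+kh$ composite monomials if $c$ is even, and $\binom k2+kh$ if $c$ is odd. If $h=1$, the intermediate letter has degree $t/2$, which is odd by Remark~\ref{Parity}. Let $\gamma$ be a letter of degree $c$.

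(a) If $c$ is even, then $(k,h)=(1,0)$, and $\gamma^3$ must have degree $\ge t$. If $c$ is odd, then $(k,h)$ is $(2,0)$ or $(1,1)$, since $(1,0)$ gives no composite monomial.

(b) Let $c$ be odd. The cases $(1,0)$, $(2,0)$, $(1,1)$ give at most one composite monomial, so $(k,h)=(1,2)$. The intermediate letters have degrees $t-2e-c$ and $t-e-c$, which add up to $t$. Thus $t=2c+3e$. The first of these letters then has the even degree $c+e$, and its square is a third composite monomial. So $c$ is even, $k=1$ and $h\le1$. If $h=0$, the two monomials are $\gamma^2$ and $\gamma^3$, whose degrees differ by an even number. Hence $h=1$, and the two degrees are $2c<c+t/2$. This gives $t=2c+2e$. As $\gamma^3$ is not composite, $3c\ge t$.
\end{proof}

\subsection{Primitive relation}

\begin{lem}\label{Prim}
Suppose that $a\in\pi$. If $g$ is odd, then $p$ is even and one of (1), (2c), (2d) holds. If $g$ is even, then (3) holds.
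\end{lem}

\begin{proof}
Let $\mathfrak a$ be the Lie subalgebra generated by $a$. It is spanned by $a$ and $[a,a]$. As $a$ lies in the radical of the form, $[a,a]\ne0$ implies $2e<t$. We have $Ua=U\mathfrak a$. Therefore $\kk=\mathfrak a$, and $\eta_j$ is the number of composite monomials of $\p$ of degree $j$.\medskip

\emph{Case 1: $e$ is even.} Then $g\ge3$ is odd and $U(\mathfrak a)=\Q[a]$, so $N=0$. By (\ref{Balance}), $\p$ has exactly one composite monomial, of degree $t-e=p$. We apply Lemma~\ref{Few}(a).
\begin{itemize}
\item In case (i), $p=2c\equiv0\pmod 4$ and $e=t-2c\le c$, so $p\ge2g-2>g$.
\item In case (ii), $p=2c\equiv2\pmod4$.
\item In case (iii), $t/2=c+e$, so $p=2c+g-1$ is even and greater than $g$.
\end{itemize}
Each time, $p$ is even and (1), (2c) or (2d) holds.\medskip

\emph{Case 2: $e$ is odd and $[a,a]=0$.} Then $N=Ua$, so $n_e=1$ and $n_j=0$ for $j<e$. If $2e+1<t$, then (\ref{Balance}) with $j=2e+1$ forces $t-(2e+1)=e$. This says that $p=2g-1$, which is (3b).

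Otherwise $p=t-e\le e+1=g$, and the terms $n_{j-e-1}$ in (\ref{Balance}) vanish. So $\p$ has exactly one composite monomial, of degree $p$. Case (i) of Lemma~\ref{Few}(a) would give $2c=p\le e+1\le c+1$ with $c\ge2$. Case (iii) would make $e=t/2-c$ even. We are thus in case (ii), and (3a) holds.\medskip

\emph{Case 3: $e$ is odd and $[a,a]\ne0$.} Again $U(\mathfrak a)=\Q[a]$ and $N=0$. By (\ref{Balance}), $\p$ has exactly two composite monomials, of degrees $t-e$ and $t-2e$. Lemma~\ref{Few}(b) gives $p=2c+e$ with $c$ even and $c\ge2e$. This is (3c).
\end{proof}

\subsection{Nonprimitive relation}\label{NonPrimSec}

Suppose now that $a\notin\pi$. From here on, letters and monomials are those of $\pi$. Let $c$ be the lowest degree in $\pi$, and let $\alpha$ be a letter of that degree. There is a composite monomial of degree $e$, and we fix one, $\lambda$. In particular $e\ge2c$. In degrees $\le e$ the ideal $Ua$ is spanned by $a$, so that
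\begin{equation}\label{LowK}
\kappa_j=0\qquad(j\le e).
\end{equation}

We refer to the $e$ consecutive integers $s+1,\dots,t-1$ as the \emph{window}. A letter is \emph{low} if its degree is at most $s$, and \emph{high} if its degree lies in the window. By (\ref{Exact}), $d_{t-j}=\omega_j$ for $0<j<e$, and $d_{t-e}=\omega_e-1$. We can thus fix a bijection
\begin{equation}\label{Star}
\{\text{monomials }\mu\ne1,\lambda\text{ with }|\mu|\le e\}\longrightarrow\{\text{high letters}\},\qquad\mu\mapsto\mu^*,\qquad|\mu^*|=t-|\mu| .
\end{equation}

Let $S$ be the number of composite monomials whose degree lies in the window. Summing dimensions in (\ref{Exact}) over $0\le j<t$ gives
$$\dim\pi=\sum_{j<t}\omega_j-\sum_{j\le s}(\omega_j-n_j)+\sum_{j<s}n_j .$$
Since $d_t=1$, this can be written
\begin{equation}\label{Count}
S+\sum_{j\le s}n_j+\sum_{j<s}n_j=1+\dim\pi_{\le s}.
\end{equation}

\begin{lem}\label{NonPrim}
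If $a\notin\pi$, then $e$ is even and one of the following holds.
\begin{enumerate}[(a)]
\item $c$ is even, $e=2c$, and the letters have degrees $c,t-c,t$.
\item $c$ is odd and $p\le c+1$. If $p$ is odd, then $e=2c$ and the letters have degrees $c,c,t-c,t-c,t$.
\item $c$ and $p$ are odd, $p>c$, and $e=c+p$.
\end{enumerate}
Consequently, one of (1), (2a), (2b) holds.
\end{lem}

\begin{proof}
Assume first that $s<c$. Then $Ua$ is spanned by $a$ in degrees $<t$. So $\kk=0$, and all $\eta_j$ with $0<j<t$ vanish by (\ref{Balance}). Hence $\lambda$ is the only composite monomial, and Lemma~\ref{Few}(a) applies with $f=e$. Its case (i) gives (a). Its cases (ii) and (iii) give (b), since $p=t/2-c$ is even in case (iii).

Assume next that $s\ge c$ and that $c$ is even. Let $\nu$ be $1$ or a low letter other than $\alpha$. As $e\ge2c$, at least two of the monomials $\nu\alpha^i$ lie in the window, and they are composite. So $S\ge2\dim\pi_{\le s}$. By (\ref{Count}), $\alpha$ is the only low letter and $S=2$. A high letter $\gamma$ of degree $<t-c$ would contribute a third monomial $\alpha\gamma$. Therefore all composite monomials are powers of $\alpha$. In particular $e=ic$ for some $i$, and the window contains exactly $i$ powers of $\alpha$. Thus $i=2$. With (\ref{Star}), this proves (a).

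There remains the case $s\ge c$, $c$ odd. By Lemmas~\ref{App1} and~\ref{App2} of the Appendix, $e$ is even, and either (c) holds or $s=c$. If $s=c$, then $p=c+1$ is even and (b) holds.

For the last assertion, note that $g=e+1\ge3$ is odd. In case (a), $g\equiv1\pmod4$. In case (b), $p\le e/2+1=(g+1)/2$. In case (c), $p$ is odd and $p<g$.
\end{proof}

\subsection{Postnikov invariant}

\begin{lem}\label{Split}
If $\Baut X$ has rank two, it is a product of Eilenberg--Mac Lane spaces.
\end{lem}

\begin{proof}
We may assume that the two degrees are distinct. The only Postnikov invariant lies in $H^{m+2}(K(\Q,p+1))$. This group vanishes unless $p$ is odd and $p+1$ divides $m+2$, which we now assume. Then $m$ is even and $g$ is odd, so $a\notin\pi$ by Lemma~\ref{Prim}. In case (c) of Lemma~\ref{NonPrim} we would have $m+2=2(p+1)+(c+1)$ with $c<p$, which is not divisible by $p+1$. So we are in case (a) or (b), with $2c=e<t$ and $\kk=0$.

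Let $y$ be the generator of degree $m$ of the minimal model of $X$. The quadratic part of $dy$ is dual to the nondegenerate form $\ell([-,-])$.

In case (a), the minimal model is $\Lambda(v,u,y)$, with $|v|=c+1$ odd and $|v|<|u|$. For degree reasons $dv=du=0$, and after rescaling $dy=vu$. Put $\theta=v\partial_u$. This is a cycle of degree $p$. It is not a boundary, because every boundary sends $u$ to a decomposable element.

In case (b), the minimal model is $\Lambda(v_1,v_2,u_1,u_2,y)$, with $|v_i|=c+1$ even and $|v_i|<|u_i|$. For degree reasons, in a suitable basis,
$$dv_i=0,\qquad du_i\in\Q[v_1,v_2],\qquad dy\in v_1u_1+v_2u_2+\Q[v_1,v_2].$$
Put $\theta=v_2\partial_{u_1}-v_1\partial_{u_2}$, again a cycle of degree $p$. Suppose that $\theta=[d,\zeta]$. The elements $\zeta(v_i)$ are scalars. If one of them is nonzero, then $[d,\zeta](y)$ has a nonzero linear term in the $u_i$, whereas $\theta(y)=0$. If both vanish, then $[d,\zeta](u_1)=d\zeta(u_1)$ is decomposable, whereas $\theta(u_1)=v_2$. So $\theta$ is not a boundary.

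In both cases, $\theta$ and $\partial_y$ span an abelian subalgebra of $\Der^+(\Lambda V)$ with zero differential. Its inclusion is a quasi-isomorphism, which proves the claim.
\end{proof}

\section{Examples}\label{S5}

We now construct a fibre for every pair $(p,g)$ listed in Theorem~\ref{Main}. By Lemma~\ref{Split}, it is enough to check the homotopy groups of its classifying space. In each model the top generator is $y$, of degree $m=p+g$, and the differentials that are not displayed are zero.

Except in \ref{ExCubic}, the differential is quadratic. We can then take $\n=\pi$ and use Proposition~\ref{Converse}. Write $\hat v\in\pi$ for the element dual to a generator $v$; its degree is $|v|-1$. Under the identification of $\pi^\vee$ with $V$, the element $\ell$ is $y$, and $\hat v$ acts by $v'\mapsto\pm\partial_v(dv')$. The condition $U\ell=\pi^\vee$ thus says that $V$ is spanned by the elements obtained from $y$ by iterating these operations. This is visible in each of the formulae below, as is the equality $a\ell=0$. For conditions (ii) and (iii), we give a basis of $U/Ua$ in degrees $<t$ and describe $N$.

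\subsection{One quadratic term: condition (1)}

Let $c=(g-1)/2$, which is even. Take $|v|=c+1$, $|u|=m-c$, and
$$dy=vu .$$
Here $a=\hat v^2$ and $N=0$. The basis is $1,\hat v,\hat u$. This family is due to Lupton and Smith \cite{LS16}.

\subsection{Two quadratic terms: condition (2a)}

Let $c=(g-1)/2$, which is odd. Take $|v_i|=c+1$, $|u_i|=m-c$, and
$$dy=v_1u_1+v_2u_2 .$$
Here $a=\hat v_1\hat v_2$. The basis is $1,\hat v_1,\hat v_2,\hat u_1,\hat u_2$. Since $s\le c$, we have $U_{<s}\subset\Q$, so (iii) holds. The case $(p,g)=(1,3)$ occurs in the discussion of $\mathbb{C}P^2$ in \cite{LS16}.

\subsection{A mixed relation: condition (2b)}

By the previous example, we may assume $(g+1)/2<p<g$. Then $c=g-p-1$ is odd and $1\le c<p$. Take $|v|=c+1$, $|x|=p+1$, $|u|=c+p+1$, $|u'|=2p+1$, and
$$du=vx,\qquad du'=x^2,\qquad dy=vu'-xu .$$
Both $\hat v\hat x\ell$ and $\hat u\ell$ are nonzero multiples of $x$. So $a=\hat v\hat x+\varepsilon\hat u$ annihilates $\ell$ for some scalar $\varepsilon\ne0$. The monomials of degree $<t$ are
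$$1,\ \hat v,\ \hat x,\ \hat u,\ \hat u',\ \hat v\hat x,\ \hat v\hat u .$$
The space $U_{\le s}$ is spanned by $1$ and $\hat v$, and $\hat va=\varepsilon\hat v\hat u\ne0$. Hence (iii) holds, and the first five monomials form the required basis.

\subsection{Two twisted quadratic terms: conditions (2c) and (3a)}

Let $c=p/2$, which is odd. Take $|v_i|=c+1$, $|w|=g$, $|u_i|=c+g$, and
$$du_1=v_2w,\qquad du_2=-v_1w,\qquad dy=v_1u_1+v_2u_2 .$$
Here $a=\hat w$. The basis is $1,\hat v_1,\hat v_2,\hat u_1,\hat u_2,\hat v_1\hat v_2$. If $g$ is odd, then $N=0$. If $g$ is even, then $N=U\hat w$ begins in degree $e$, and $s\le e$ because $p\le g$. The case $p=g$ is due to Lupton and Smith \cite{LS16}.

\subsection{A twisted square: condition (2d)}

Write $p=2c+g-1$, where $c\ge1$ is odd. Take $|v|=c+1$, $|w|=g$, $|x|=c+g$, $|u|=c+2g-1$, and
$$dx=vw,\qquad du=-2xw,\qquad dy=uv+x^2 .$$
Here $a=\hat w$ and $N=0$. The basis is $1,\hat v,\hat x,\hat u,\hat v\hat x$.

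\subsection{A cube: condition (3b)}\label{ExCubic}

Take $|x|=g$ and $dy=x^3$. The derivations of positive degree are spanned by $\partial_y$, $x\partial_y$, $x^2\partial_y$ and $\partial_x$, and $[d,\partial_x]=-3x^2\partial_y$. The homology is therefore in degrees $3g-1$ and $2g-1$, as required. This computation is classical.

\subsection{A square twisted over an even sphere: condition (3c)}

Write $p=2c+g-1$, where $c$ is even and $c\ge2g-2$. Take $|v|=c+1$, $|w|=g$, $|w'|=2g-1$, $|x|=c+g$, $|u|=c+2g-1$, and
$$dw'=w^2,\qquad dx=vw,\qquad du=-2(xw+vw'),\qquad dy=uv+x^2 .$$
Here $a=\hat w$. The bracket $[\hat w,\hat w]$ is a nonzero multiple of $\hat w'$, so $N=0$, and $U/Ua$ has a basis of monomials in $\hat v,\hat x,\hat u,\hat y$. Since $3c\ge t=2c+2g-2$, those of degree $<t$ are $1,\hat v,\hat x,\hat u,\hat v^2,\hat v\hat x$.\medskip

These seven families exhaust the list, and the proof of Theorem~\ref{Main} is complete.

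\section{Discussion}\label{S6}

The cases $g=1$ and $g=2$ of Theorem~\ref{Main}, and the exclusion of the even spheres, are the subject of \cite{BLZ26a}, \cite{BLZ26b}. We claim no novelty for them, nor for the cases treated in \cite{LS16}, \cite{LS20}. The list for all $g$, the splitting for all degrees (Lemma~\ref{Split}) and Theorem~\ref{Bound} are, to our knowledge, new.\medskip

We do not classify the realizable spaces of rank three or more. Proposition~\ref{Cells} applies to them, but the resolution then has several relations, and we have obtained only the bound of Theorem~\ref{Bound}. Nor do our results concern fibres of infinite rank. For these the coadjoint module is not bounded below, and the answer is expected to differ: it is announced in \cite{BLZ26a} that every even sphere is the classifying space of such a fibre.

\section{Appendix}

We use the notation of Subsection~\ref{NonPrimSec}, and assume that $a\notin\pi$, that $c$ is odd and that $s\ge c$. Let $k=d_c$, and let $\sigma\ge1$ be the number of composite monomials of degree $\le e$. As $Ua$ is spanned by $a$ in these degrees,
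\begin{equation}\label{Sigma}
\sum_{0<j\le e}\eta_j=\sigma-1 .
\end{equation}

\subsection{Relation of large degree}

\begin{lem}\label{App1}
If $s<e$, then $e$ is even. Moreover, either $s=c$, or $p$ is odd, $p>c$ and $e=c+p$.
\end{lem}

\begin{proof}
Let $h_0$ be the number of low letters of degree $>c$. Equation (\ref{Count}) gives
\begin{equation}\label{S1}
S\le1+k+h_0 .
\end{equation}
Let $\delta$ be a letter of least degree among those different from $\alpha$. Then $\alpha\delta$ is a composite monomial of least degree.\medskip

\emph{Step 1: $\sigma=1$.} Suppose that $\sigma\ge2$. By (\ref{Sigma}) and (\ref{Balance}), there is $j\le e$ with $\eta_j\ne0$ and $\kappa_{t-j}\ne0$. By (\ref{LowK}), $t-j>e$, that is, $j\le s$. Hence $|\alpha\delta|\le s$.

Let $h_1$ be the number of letters with degree in $(s,e]$. By (\ref{Star}), there are $h_0+h_1+\sigma-1$ high letters of degree $<t-c$. Their products with the letters of degree $c$ are $k(h_0+h_1+\sigma-1)$ composite monomials in the window. If $h_1=0$, then $\lambda$ is a product of low letters and is a further one. If $k=1$, then $\delta\cdot(\alpha\delta)^*$ is yet another.

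For $k=1$, this gives $S\ge h_0+3$. For $k\ge2$ and $h_1+\sigma\ge3$, it gives $S\ge h_0+2k$. In the remaining case $k\ge2$, $h_1=0$ and $\sigma=2$. This forces $k=2$. Moreover $h_0\ge1$, because $\lambda\ne\alpha\delta$ is a product of low letters. So $S\ge2(h_0+1)+1\ge h_0+4$. Each of these inequalities contradicts (\ref{S1}).\medskip

\emph{Step 2: consequences.} We now have $\lambda=\alpha\delta$ and $k\le2$. Every composite monomial has degree $\ge e>s$, and is thus counted by $S$. If $i>e$, then $t-i\le s<e$, so $\kappa_i=0$ by (\ref{Balance}) and (\ref{Sigma}). Together with (\ref{LowK}), this shows that $\kk=0$.

Let $h$ be the number of letters with degree strictly between $c$ and $t-c$. As $t>2s$, the pairing gives $h\ge2h_0$.

If $s>c$, then (\ref{Balance}) gives $n_c=0$. So $\alpha a$ is nonzero, and it is not in $\pi$, since $\kk=0$. Therefore
\begin{equation}\label{Next}
\text{if $s>c$, there is a composite monomial of degree $e+c$.}
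\end{equation}

\emph{Step 3: $k=2$.} Here $e=2c$ is even. If $s>c$, then (\ref{Next}) requires a letter of degree $2c<t-c$. The pairing and Remark~\ref{Parity} then give $h\ge2$. So $S\ge1+2h>3+h/2\ge3+h_0$, contradicting (\ref{S1}). Hence $s=c$.\medskip

\emph{Step 4: $k=1$.} Here $S\le2+h_0$ and $e=c+|\delta|$. Since $\sigma=1$, the letter $\delta$ is the only one of its degree. The products of $\alpha$ with the $h$ intermediate letters are composite.

Suppose that $\delta$ is even. By Remark~\ref{Parity}, $|\delta|<t/2$. So $h\ge2$, and $\delta^2$ is composite. If $\delta$ is not low, then $h_0=0$ and $S\ge3$. If it is low, then $\alpha\delta^2$ has degree at most $e+s<t$, and $S\ge h+2>h_0+2$. Both are impossible. So $\delta$ is odd and $e$ is even.

Assume finally that $s>c$. If $h\ge2$, there are $h-2$ letters with degree strictly between $|\delta|$ and $t-|\delta|$, and their products with $\delta$ are composite. Thus $2h-2\le S\le2+h/2$, and $h\le2$. The only composite monomials are then $\alpha\delta$ and, if $h=2$, the product of $\alpha$ with the letter of degree $t-|\delta|$. By (\ref{Next}), $t-|\delta|=e$. This means that $p=|\delta|$, which proves the lemma.
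\end{proof}

\subsection{Relation of small degree}

\begin{lem}\label{App2}
The inequality $e\le s$ is impossible.
\end{lem}

\begin{proof}
Suppose that $e\le s$.\medskip

\emph{Case 1: there is an even letter $\beta$ of degree $b\le e$.} Then $b>c$. Let $\nu$ be a monomial of degree $\le s$ that does not contain $\beta$. Some $\nu\beta^i$ with $i\ge1$ lies in the window, and it is composite. The composite monomials in the window that do not contain $\beta$ are different from these. Hence $S$ is at least $\dim\pi_{\le s}$ plus the total number of composite monomials without $\beta$.

One such monomial is $\alpha\beta^*$. By (\ref{Count}) it is the only one, and $n_j=0$ for $j\le s$. Consequently, the only letters of degree $<t-c$ are $\alpha$, $\beta$ and $\beta^*$. As $|\lambda|\le s$, the monomial $\lambda$ contains $\beta$, so $e\ge b+c$. If $\alpha\beta\ne\lambda$, then $(\alpha\beta)^*$ would be a fourth letter of degree $<t-c$. So $\lambda=\alpha\beta$ and $e=b+c$. In particular $2b<t$.

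The letters of degree $<t$ are now $\alpha,\beta,\beta^*,\alpha^*$. In terms of Hilbert series, (\ref{Exact}) reads
$$(1-z^{b+c})\left(\frac{1+z^c}{1-z^b}+z^{t-b}+z^{t-b+c}+z^{t-c}\right)\equiv1+z^c+z^b+z^{t-b}+z^{t-c}\pmod{z^t}.$$
This simplifies to
$$z^{t-b+c}+\sum_{i\ge1}\big(z^{(i+1)b}-z^{ib+2c}\big)\equiv0\pmod{z^t}.$$
If $b=2c$, the sum vanishes and the first term remains. If $b\ne2c$, then $b$ does not divide $2c$, and $z^{2b}$ cannot cancel. Both are contradictions.\medskip

\emph{Case 2: all letters of degree $\le e$ are odd, and $\sigma=1$.} Then $\lambda=\alpha\delta$ for an odd letter $\delta$. So $e$ is even and $\pi_e=\pi_{2c}=0$. It follows that $a$ is a multiple of $\delta\alpha=-\alpha\delta$ and that $\alpha^2=0$. Thus $Ua\subset U\alpha$, which gives $\kk=0$. On the other hand $\alpha a=0$, so $n_c\ne0$. As $c<s$, this contradicts (\ref{Balance}) for $j=c+e+1$.\medskip

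\emph{Case 3: all letters of degree $\le e$ are odd, and $\sigma\ge2$.} By (\ref{Sigma}) and (\ref{Balance}), $\kk\ne0$. If there were no even letter of degree $\le2e$, then $\pi_{\le e}$ would be an abelian subalgebra, with $Ua\subset U\pi_{\le e}$. This would give $\kk\subset\pi_{\le e}$, contrary to (\ref{LowK}). So there is an even letter $\beta$ with $e<|\beta|\le2e$. Write $\lambda=\lambda_1\cdots\lambda_l$ as a product of letters, and let $q=\dim\pi_{\le e}$.

We first count monomials in the window that consist of low letters. Such monomials are composite. Suppose that $\beta$ is low, and let $\nu$ be $1$ or a letter other than $\beta$ with degree in $(e,s]$. In the sequence
$$\nu,\ \nu\lambda_1,\ \dots,\ \nu\lambda,\ \nu\beta,\ \nu\beta\lambda_1,\ \dots,\ \nu\beta\lambda,\ \nu\beta^2,\ \dots$$
the degree increases by at most $e$ at each step, so some term lies in the window. If $\beta$ is not low, then $s<2e$. For each letter $\nu$ with degree in $(e,s]$ we then have $|\nu\lambda|>s$, so one of $\nu\lambda_1,\dots,\nu\lambda$ lies in the window. In both cases we obtain $\dim\pi_{\le s}-q$ distinct monomials.

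We next count monomials with a high letter. For every $\mu$ as in (\ref{Star}) and every monomial $\nu\ne1$ with $|\nu|<|\mu|$, the product $\mu^*\nu$ is composite and lies in the window. Let $H$ be the number of these products. We claim that $H\ge q+2$. Since $\sigma\ge2$, there are at least three letters of degree $\le e$. Let $\alpha_1,\alpha_2,\alpha_3$ be the first three in order of degree. Then $|\alpha_1\alpha_3|\le e$.
\begin{itemize}
\item If $k\ge2$, then $\alpha_1\alpha_2$, $\alpha_1\alpha_3$ and $\alpha_2\alpha_3$ have degree $\le e$. At least two of them can serve as $\mu$, and so can the $q-k$ letters with degree in $(c,e]$. Each of these contributes at least $k$ products. So $H\ge k(q-k)+2k\ge q+2$.
\item If $k=1$, the $q-1$ letters with degree in $(c,e]$ contribute at least one product each, and some composite $\mu\ne\lambda$ contributes at least two. If $|\alpha_3|>|\alpha_2|$, then $\alpha_3$ contributes at least two. Otherwise $\mu$ contributes at least three. So $H\ge q+2$.
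\end{itemize}
Altogether $S\ge\dim\pi_{\le s}+2$, which contradicts (\ref{Count}).
\end{proof}

\end{document}
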